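# The exact multifractal spectrum of the nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Kim and Xiao computed the macroscopic Hausdorff dimension of the tall peaks of the parabolic Anderson model. For nonlinear noise coefficients they obtained bounds that do not match. We compute the dimension exactly for every coefficient in their class, and for a family of sublinear coefficients outside it. The formula holds simultaneously for all times and all monotone height thresholds. It is expressed through a deterministic control problem, which we evaluate asymptotically when σ(u)/u is slowly varying.

## 1. Introduction

Let ξ be space-time white noise, and let u solve
$$\partial_tu=\tfrac12u''+\sigma(u)\xi\quad\text{on }(0,\infty)\times\mathbb R,\qquad u(0,\cdot)=1,$$
where σ is Lipschitz and σ(0)=0. The solution is positive, so we set σ=0 on (−∞,0].

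Given 0<ℓ≤L, let $\mathcal S$ be the class of L-Lipschitz functions φ that vanish on (−∞,0] and satisfy φ(v)≥ℓv for v>0. Up to the sign of σ, the *intermittency condition* of [11] says that $\sigma\in\mathcal S$ for some ℓ and L.

For E⊂[1,∞), let $\nu^n_\beta(E)$ be the infimum of $\sum_i(|I_i|/e^n)^\beta$ over covers of $E\cap[e^{n-1},e^n)$ by intervals of length at least 1. The Barlow–Taylor dimension [1] is
$$\operatorname{Dim}E=\inf\Big\{\beta>0:\sum_n\nu^n_\beta(E)<\infty\Big\}.$$
Put $c_0=4\sqrt2/3$ and
$$\mathcal P_t(\gamma)=\{x\ge1:\log u(t,x)\ge\gamma t^{1/3}(\log x)^{2/3}\}.$$

### Previous results

Let $\sigma\in\mathcal S$, and let $\ell_\sigma$ and $L_\sigma$ be the infimum and supremum of σ(v)/v over v>0. Khoshnevisan, Kim and Xiao [11, Theorem 7.1] proved that for each fixed t,γ>0, almost surely,
$$(1-c_0\ell_\sigma^{-2}\gamma^{3/2})_+\le\operatorname{Dim}\mathcal P_t(\gamma)\le(1-c_0L_\sigma^{-2}\gamma^{3/2})_+.\tag{1.1}$$
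The constants agree only for linear σ. The case σ(v)=v is their Theorem 1.2. Their proof builds on Conus–Joseph–Khoshnevisan [6] and on X. Chen's tail estimate ([5]; see [11, Proposition 7.4]):
$$\log P\{u(t,0)\ge e^z\}\sim-c_0z^{3/2}/\sqrt t\qquad(\sigma(v)=v,\ z\to\infty).\tag{1.2}$$

Later work treats space-time peaks [12], fractional Laplacians [13], valleys [9], temporal peaks [7], and sharper tails in the linear case [8]. To my knowledge, (1.1) has remained the best result for nonlinear σ. For sublinear σ, such as $v[\log(e+v^2)]^{-a}$, L. Chen and Xia [4] proved upper bounds on tails and spatial maxima with unspecified constants, and left the lower bounds open.

### New results

We assume throughout:

**(H)** σ is Lipschitz and $\sigma=\omega\sigma_0$ on (0,∞), where $\sigma_0\in\mathcal S$ and ω:(0,∞)→(0,1] is nonincreasing and slowly varying at infinity.

The case ω≡1 is the hypothesis of (1.1). We enlarge L so that σ is also L-Lipschitz.

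For a *control* $\rho\in L^2([0,T]\times\mathbb R)$, the *φ-skeleton* $v=\mathcal V_\varphi[g,\rho]$ is the solution of
$$\partial_sv=\tfrac12v''+\varphi(v)\rho,\qquad v(0,\cdot)=g.$$
Writing ‖·‖ for the space-time L² norm, define the nondecreasing function
$$J(z)=\inf\{\tfrac12\|\rho\|^2:\ \mathcal V_\sigma[1,\rho](1,0)\ge e^z\}.$$

**Theorem 1.** Almost surely, for all t>0 and all nondecreasing f:[1,∞)→ℝ,
$$\operatorname{Dim}\{x\ge1:\log u(t,x)\ge f(x)\}=(1-\alpha)_+,\qquad\alpha=\liminf_{x\to\infty}\frac{J(f(x))}{\sqrt t\,\log x}.$$
The set is bounded if α>1. Moreover, almost surely, for all t>0,
$$J\Big(\log\max_{0\le x\le R}u(t,x)\Big)\sim\sqrt t\,\log R\qquad(R\to\infty).$$

This closes the gap in (1.1).

**Corollary 2.** If $\sigma\in\mathcal S$, then $\kappa=\liminf_{z\to\infty}z^{-3/2}J(z)$ lies in (0,∞). Almost surely, for all t,γ>0,
$$\operatorname{Dim}\mathcal P_t(\gamma)=(1-\kappa\gamma^{3/2})_+,\qquad\limsup_{x\to\infty}\frac{\log u(t,x)}{t^{1/3}(\log x)^{2/3}}=\kappa^{-2/3}.$$

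The main work is the following tail estimate.

**Theorem 3.** As z→∞, we have J(z)→∞ and J(z+1)∼J(z). Uniformly for t in compact subsets of (0,∞),
$$\log P\{u(t,0)\ge e^z\}\sim\log P\Big\{\max_{[0,t]\times[0,1]}u\ge e^z\Big\}\sim-\frac{J(z)}{\sqrt t}.$$

For general σ the answer is variational. Under one more assumption it has a closed form.

**Theorem 4.** If σ(v)/v is slowly varying at infinity and $\Lambda(h)=e^{-h}\sigma(e^h)$, then
$$J(z)\sim c_0\Big(\int_0^z\Lambda(h)^{-4/3}\,dh\Big)^{3/2}.$$

**Examples.**

1. If $\sigma\in\mathcal S$ and σ(v)/v→λ as v→∞, then $\kappa=c_0/\lambda^2$.
2. If $\Lambda(h)^{-4/3}=2+\sin\log(1+h_+)$, then $\kappa=c_0(2-2^{-1/2})^{3/2}$. This lies strictly between the constants $c_0$ and $3^{3/2}c_0$ of (1.1).
3. If $\sigma(v)=v[\log(e+v)]^{-a}$ with a>0, the intermittency condition fails. The set where $\log u(t,x)\ge\gamma(\sqrt t\log x)^{2/(3+4a)}$ has dimension
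$$\big(1-c_0(1+4a/3)^{-3/2}\gamma^{3/2+2a}\big)_+.$$

### Method

We divide the climb to height $e^z$ into blocks, each of which multiplies the height by $e^M$. After rescaling, each block is a weak-noise problem. For linear σ, weak-noise control problems were studied by Lin and Tsai [14].

For the upper bound on the probability, each block restarts from a flat profile. For the lower bound, it restarts from a bump. The key step, Proposition 7, shows that these two starts have nearly the same cost, uniformly over $\mathcal S$. The passage from tails to dimension follows the localization idea of [6] and the thickness argument of [11].

## 2. Preliminaries

All equations are understood in mild form. We write $p_s$ for the heat kernel and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. We use $\int p_s^2=(4\pi s)^{-1/2}$ and the standard estimate
$$\|p_{s-\cdot}(y-\cdot)-p_{s'-\cdot}(y'-\cdot)\|\le C\big(|s-s'|^{1/4}+|y-y'|^{1/2}\big),\tag{2.1}$$
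where $p_r=0$ for r≤0. We also use the strong Markov property and the stochastic comparison principle [15]: solutions with the same Lipschitz coefficient and noise, started from ordered continuous data of subexponential growth, remain ordered.

**Deterministic equations.** Under $\mathbf E$, let X be a Brownian motion run backward from $X_T=y$. For $W\in L^2([0,T]\times\mathbb R)$, abbreviate $\int_0^TW(s,X_s)\,ds$ to $\int W$. Then
$$\mathbf E\,e^{\int|W|}\le e^{C(1+T+\|W\|^2)}.\tag{2.2}$$
Indeed, split [0,T] into at most 1+T+4‖W‖² intervals of length at most 1, on each of which W has norm at most 1/2. By Cauchy–Schwarz, the integral of |W| over each piece has mean at most 1/2, from any starting point. Khas'minskii's lemma bounds its exponential moment by 2, and the Markov property gives (2.2).

Hence the Feynman–Kac formula holds for L² potentials, and nonnegative initial data and sources give nonnegative solutions.

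Consider $\partial_sw=\frac12w''+G(s,y,w)$, where G(s,y,0)=0 and the Lipschitz constant of G(s,y,·) is square integrable in (s,y). For bounded continuous initial data, Picard iteration gives a unique bounded continuous solution. The difference of two solutions solves a linear equation with an L² potential, so solutions are monotone in their initial data. In the same way, $\mathcal V_\varphi[g,\rho]$ is monotone in ρ when φ≥0.

**Localizing the noise.** For an interval D, let $u^D$ solve the equation for u with ξ replaced by $1_D\xi$.

**Lemma 5.** Fix $t_1>0$ and put D=[−R,R+1]. There is c>0 such that, for large R, the following hold outside an event of probability at most $e^{-cR^{3/2}}$:
$$\max_{[0,t_1]\times[0,1]}|u-u^D|\le1,\qquad\max_{s,s'\le t_1,\ |s-s'|\le e^{-R}}|u(s,0)-u(s',0)|\le1.$$

*Proof.* For p≥2, the standard moment estimates [10] bound the $L^p$ norms of u and $u^D$ by $e^{Cp^2}$, uniformly for $s\le t_1$, in space, and in D. Their increments have $L^p$ norms at most $e^{Cp^2}$ times the right side of (2.1).

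Let $d(x)=\operatorname{dist}(x,D^c)$ and
$$\mathcal N=\sup_{s\le t_1,\,x}e^{-Bs+d(x)}\|(u-u^D)(s,x)\|_p<\infty.$$
The difference $u-u^D$ is the stochastic convolution of $1_D(\sigma(u)-\sigma(u^D))+1_{D^c}\sigma(u)$. We have d(x)≤d(y)+|x−y| and $\int p_r(y)^2e^{2|y|}dy\le Cr^{-1/2}$ for $r\le t_1$. The Burkholder–Davis–Gundy (BDG) inequality therefore gives
$$\mathcal N^2\le CpB^{-1/2}(\mathcal N^2+e^{Cp^2}).$$
Taking B to be a large multiple of p² yields $\|(u-u^D)(s,x)\|_p\le e^{Cp^2-R}$ for x∈[0,1].

Interpolate this with the increment bound and apply Kolmogorov's continuity estimate. For large p, the first maximum has $L^p$ norm at most $e^{Cp^2-R/2}$. Kolmogorov's estimate bounds the norm of the second by $e^{Cp^2-R/8}$. Apply Markov's inequality with p a small multiple of $\sqrt R$. ∎

**Stability.** Say that ψ is *η-close* to φ if ψ is Lipschitz, with any constant, and
$$|\psi(v)|\le L(1+|v|),\qquad|\psi(v)-\varphi(v)|\le\eta(1+v^2)\qquad(v\in\mathbb R).$$

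**Lemma 6.** Let N≥1 and ε,η∈[0,1]. Let φ be L-Lipschitz with φ(0)=0, and let ψ be η-close to φ. Let g be continuous with |g|≤1, let D be an interval (possibly ℝ), and let ρ be predictable with ‖ρ‖²≤N almost surely. Let U solve
$$\partial_sU=\tfrac12U''+1_D\psi(U)(\rho+\varepsilon\xi),\qquad U(0,\cdot)=g,\tag{2.3}$$
and put $v=\mathcal V_\varphi[g,1_D\rho]$. For every interval I of length at most N,
$$E\sup_{[0,N]\times I}|U-v|\le C_N(\varepsilon+\eta),$$
where $C_N$ depends only on N and L.

*Proof.* For deterministic h, predictable Y and p≥2, the Cauchy–Schwarz, BDG and Minkowski inequalities give
$$\Big\|\iint hY\rho\Big\|_p^2+\Big\|\iint hY\,d\xi\Big\|_p^2\le(N+4p)\iint h^2\|Y\|_p^2.\tag{2.4}$$
Picard iteration and Gronwall's lemma with kernel $(s-r)^{-1/2}$ show that U exists and that $\sup\|U(s,y)\|_p\le C_{N,p}$.

Now U−v is the heat convolution of
$$1_D\big[(\psi(U)-\varphi(v))\rho+\varepsilon\psi(U)\xi\big],$$
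and $|\psi(U)-\varphi(v)|\le L|U-v|+\eta(1+U^2)$. Gronwall's lemma gives $\sup\|(U-v)(s,y)\|_p\le C_{N,p}(\varepsilon+\eta)$.

By (2.4), the increments of U−v then have $L^p$ norm at most $C_{N,p}(\varepsilon+\eta)$ times the right side of (2.1). Kolmogorov's estimate, with one large p, completes the proof. ∎

If ε=0 and ρ is deterministic, the lemma gives a uniform bound on [0,N]×ℝ.

## 3. A bump is almost as good as a flat profile

Define the *action* of a control on [0,T] by $\mathcal A(T,\rho)=\frac12(T+\|\rho\|^2)$, and put
$$F_\varphi(H)=\inf\{\mathcal A(T,\rho):\ \mathcal V_\varphi[1,\rho](T,0)\ge e^H\}.$$
Parabolic scaling of [0,T] onto [0,1] multiplies ‖ρ‖² by $\sqrt T$. Hence
$$F_\sigma(z)=\inf_{T>0}\Big(\frac T2+\frac{J(z)}{\sqrt T}\Big)=\tfrac32J(z)^{2/3}.\tag{3.1}$$
Similarly, if v is an aφ-skeleton and $m=a^{-4/3}$, then $v(ms,\sqrt m\,y)$ is a φ-skeleton whose action is 1/m times that of v. In particular,
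$$F_{a\varphi}=a^{-4/3}F_\varphi.\tag{3.2}$$

Fix the bump $b(y)=\min\{1,(2-|y|)_+\}$. In this section, constants depend only on ℓ and L.

**Proposition 7.** There is $M_0$ such that, for all $M\ge M_0$ and $\varphi\in\mathcal S$,
$$cM\le F_\varphi(M-1)\le CM.$$
Moreover, there are T≥1, a control ρ and y∈ℝ such that
$$\mathcal V_\varphi[b,\rho](T,\cdot)\ge2e^M\ \text{ on }[y-3,y+3],\qquad\mathcal A(T,\rho)\le F_\varphi(M-1)+\frac{CM}{\log M}.$$

*Proof.* Put H=M−1 and λ(v)=φ(v)/v∈[ℓ,L] for v>0. A positive solution of $\partial_sw=\frac12w''+Ww$ is a φ-skeleton with control W/λ(w).

**Step 1: crude bounds.** Suppose a nonnegative profile is at least a>0 on [y−1,y+1]. Apply the potential $W=C1_{[y-4,y+4]}$ for unit time. Brownian motion started anywhere in [y−3,y+3] stays in [y−4,y+4] and ends in [y−1,y+1] with probability bounded below. So, for large C, the new profile is at least ea on [y−3,y+3].

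Call this operation a *boost*. Its action is bounded by a constant, so $F_\varphi(H)\le CH$. Conversely, Feynman–Kac and (2.2) give $F_\varphi(H)\ge cH$ for large H.

**Step 2: a path measure.** Choose (T,ρ) with action at most $F_\varphi(H)+1$ such that $v=\mathcal V_\varphi[1,\rho]$ satisfies $Z:=v(T,0)\ge e^H$. By monotonicity we may take ρ≥0, so v≥1. Put V=λ(v)ρ. Then T+‖V‖²≤CH and $Z=\mathbf Ee^{\int V}$, where $X_T=0$.

By Cauchy–Schwarz and (2.2),
$$\mathbf E\big[e^{\int V};|X_0|>R\big]\le2e^{CH-R^2/(4T)}.$$
This is at most Z/2 when R is a large multiple of H. Hence some interval $I=[y_0-1,y_0+1]$ satisfies
$$Z_I:=\mathbf E\big[e^{\int V};X_0\in I\big]\ge Z/(CH).$$

Let Q be the path measure with density $Z_I^{-1}e^{\int V}1_{\{X_0\in I\}}$. By Cauchy–Schwarz and (2.2), the positive functional $G\mapsto\mathbf E_Q\int G$ is bounded on $L^2([0,T]\times\mathbb R)$. So there is a nonnegative $q\in L^2$ with
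$$\mathbf E_Q\int G=\iint qG\qquad(G\in L^2).$$

Put $A=2L^2/\ell^2$ and $B_K=\{Kq/2<V<AKq\}$. As K runs through the numbers $H^{1/4}(2A)^i\le H^{1/2}$, i=0,1,…, the sets $B_K$ are disjoint. There are at least c log H of them. We can therefore fix $K\in[H^{1/4},H^{1/2}]$ with
$$\iint_{B_K}V^2\le CH/\log H.\tag{3.3}$$

**Step 3: a feedback control.** We use the potential V where the new solution has caught up with v, and the potential Kq where it lags. Let w solve
$$\partial_sw=\tfrac12w''+Ww,\qquad w(0,\cdot)=b(\cdot-y_0),$$
where
$$W=(1-\chi)V+\chi Kq,\qquad\chi=\min\{1,H(1-w/v)_+\}.$$
The nonlinearity Ww is Lipschitz in w, with constant at most $V+(H+1)|Kq-V|\in L^2$. So w exists and is bounded. The function v solves the same equation with larger initial data. Thus 0<w≤v for s>0.

Feynman–Kac and Jensen's inequality give
$$Z\ge w(T,0)\ge Z_I\,\mathbf E_Qe^{\int(W-V)}\ge Z_Ie^\Gamma,\qquad\Gamma:=\iint\chi\,q\,(Kq-V).$$
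Also $q(Kq-V)\ge-V^2/(4K)$, so $\Gamma\ge-CH^{3/4}$. Therefore
$$\Gamma\le\log(CH),\qquad\log w(T,0)\ge H-CH^{3/4}.\tag{3.4}$$

**Step 4: the cost of the feedback.** Let $\tilde\rho=W/\lambda(w)$ and Y=Kq. Where χ<1, we have
$$|\lambda(w)-\lambda(v)|\le2L|v-w|/v\le2L/H.$$
Using convexity of the square, and then $\rho^2\ge V^2/L^2$, we obtain
$$\tilde\rho^2\le\Big(1+\frac CH\Big)(1-\chi)\rho^2+\frac{\chi Y^2}{\ell^2}\le\Big(1+\frac CH\Big)\rho^2+\chi\Big(\frac{Y^2}{\ell^2}-\frac{V^2}{L^2}\Big).$$

We claim that, pointwise,
$$\frac{Y^2}{\ell^2}-\frac{V^2}{L^2}\le\frac2{\ell^2}Y(Y-V)+\frac{V^2}{\ell^2}1_{B_K}.$$
Indeed, the left side minus the first term on the right equals $(2YV-Y^2)/\ell^2-V^2/L^2$. This is nonpositive if V≤Y/2 or V≥AY, and it is always at most $V^2/\ell^2$.

Multiply the claim by χ and integrate. By (3.3) and (3.4),
$$\|\tilde\rho\|^2\le\|\rho\|^2+C+\frac{2K\Gamma}{\ell^2}+\frac{CH}{\log H}\le\|\rho\|^2+\frac{C'H}{\log H}.\tag{3.5}$$

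**Step 5: from a point to an interval.** Let $\mu=\sup_{[0,T]\times\mathbb R}w$. By (3.4), $\mu\ge e^{H-CH^{3/4}}$. By (3.5), ‖W‖²≤CH. The mild equation and (2.1) give
$$|w(s,y)-w(s,y')|\le1+C\mu\sqrt H\,|y-y'|^{1/2}.$$
Choose $(s_*,y_*)$ with $w(s_*,y_*)\ge3\mu/4$. Then $w(s_*,y)\ge\mu/2$ for $|y-y_*|\le c/H$.

Stop the control at time $s_*$ and run the heat equation for unit time. The profile is now at least cμ/H on $[y_*-1,y_*+1]$. After $\lceil CH^{3/4}\rceil$ boosts, it is at least $2e^M$ on $[y_*-3,y_*+3]$. By (3.5), the total action is at most $F_\varphi(H)+CH/\log H$. Translating by $-y_0$ finishes the proof. ∎

## 4. The probability of crossing one block

Fix $M\ge M_0$. Choose N≥6 larger than twice the upper bound on the action in Proposition 7, for all $\varphi\in\mathcal S$. In particular, $N>2F_\varphi(M-1)$.

**Lemma 8.** There is $\eta_0\in(0,1]$, with $2C_N\eta_0\le1/N$, such that the following holds. Let $\varphi\in\mathcal S$, let ψ be $\eta_0$-close to φ, and let $0<\varepsilon\le\eta_0$. Let U solve (2.3) with zero control.

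(a) For a unit interval I, let $\tau_I$ be the first time that $\max_I|U|\ge e^M$. For every interval D and every continuous g with |g|≤1,
$$Ee^{-\tau_I/(2\varepsilon^2)}\le\exp\{-(F_\varphi(M-1)-1)/\varepsilon^2\}.$$

(b) If D=ℝ, g=b, and (T,ρ,y) is given by Proposition 7, then
$$P\{U(T,\cdot)\ge e^M\text{ on }[y-3,y+3]\}\ge\exp\{-(\tfrac12\|\rho\|^2+1)/\varepsilon^2\}.$$

*Proof.* (a) We use the Boué–Dupuis formula in its infinite-dimensional form [3]. For a bounded measurable functional G of the noise on [0,N]×ℝ,
$$-\varepsilon^2\log Ee^{-G(\xi)/\varepsilon^2}=\inf_\rho E\big[\tfrac12\|\rho\|^2+G(\xi+\rho/\varepsilon)\big],$$
where ρ ranges over square-integrable predictable controls. Take $G=\frac12\min(\tau_I,N)$ and write $F=F_\varphi(M-1)$.

Given ρ, let $\bar\rho$ be ρ stopped when its accumulated squared norm reaches N. By Girsanov's theorem, shifting the noise by $\bar\rho/\varepsilon$ turns U into the solution $\bar U$ of (2.3) with control $\bar\rho$. Let $v=\mathcal V_\varphi[g,1_D\bar\rho]$. By Lemma 6, with probability at least 1−1/N we have $|\bar U-v|\le1$ on [0,N]×I.

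On this event the quantity in brackets is at least F. This is clear if ‖ρ‖²≥N or G(ξ+ρ/ε)=N/2. Otherwise $\rho=\bar\rho$, and $|v(\tau,y)|\ge e^M-1$ for some y∈I, where τ<N is the hitting time for $\bar U$. Comparison with the constant solution −1 gives v≥−1. Hence
$$\mathcal V_\varphi[1,1_D\rho](\tau,y)\ge v(\tau,y)\ge e^{M-1},$$
and so $\frac12(\tau+\|\rho\|^2)\ge F$.

The infimum is therefore at least (1−1/N)F≥F−1. Since $\tau_I/2\ge G$, this proves (a).

(b) Let B be the event in question. The Cameron–Martin formula gives
$$P(B)=E\Big[1_B(\xi+\rho/\varepsilon)\exp\Big(-\frac1\varepsilon\iint\rho\,d\xi-\frac{\|\rho\|^2}{2\varepsilon^2}\Big)\Big].$$
By Lemma 6, the indicator equals 1 with probability at least 3/4. By Chebyshev's inequality, $\iint\rho\,d\xi\le2\sqrt N$ with probability at least 3/4. Thus
$$P(B)\ge\tfrac12\exp\{-2\sqrt N/\varepsilon-\|\rho\|^2/(2\varepsilon^2)\},$$
which suffices if $\eta_0$ is small. ∎

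## 5. Proof of Theorem 3

Fix a large M. Put $\omega_j=\omega(e^{jM})$, $m_j=\omega_j^{-4/3}\ge1$, and
$$\varphi_j(v)=e^{-jM}\sigma_0(e^{jM}v),\qquad\psi_j(v)=\frac{e^{-jM}\sigma(e^{jM}v)}{\omega_j},\qquad F_j=F_{\varphi_j}(M-1).$$
Each $\varphi_j$ belongs to $\mathcal S$. Let $(T_j,\rho_j,y_j)$ be given by Proposition 7 for $\varphi_j$. There is δ=C/log M<1/2, with C independent of M, such that
$$F_j-2\ge(1-\delta)F_j,\qquad\mathcal A(T_j,\rho_j)+1\le(1+\delta)F_j.\tag{5.1}$$

By the uniform convergence theorem [2, Theorem 1.5.2], vω(rv)/ω(r)→v as r→∞, uniformly on each interval (0,a]. Also 0≤ω(rv)/ω(r)≤1 for v≥1. It follows that $\psi_j$ is $\eta_0$-close to $\varphi_j$ for all j beyond some $j_0\ge1$. Since $m_{j+1}/m_j\to1$, we may choose $j_0$ so that both this and $m_{j+1}\le2m_j$ hold for all $j\ge j_0$. Define
$$S_n=\sum_{j=j_0}^{n-1}m_jF_j.$$
Since $cM\le F_j\le CM$ and $m_{j+1}/m_j\to1$, we have $S_n\to\infty$ and $S_{n+1}/S_n\to1$.

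Finally, fix a control $\rho_*$ on [0,1] such that
$$\mathcal V_\sigma[1,\rho_*](1,\cdot)\ge2e^{j_0M}\quad\text{on }[-2\sqrt{m_{j_0}},2\sqrt{m_{j_0}}].$$
To construct it, solve the linear equation with a large constant potential on a bounded interval. Then divide the potential by σ(w)/w, which is bounded below on the range of the solution w.

### Step 1: the deterministic cost

We show that, for $n>j_0$,
$$S_n\le F_\sigma(nM)\le(1+\delta)S_n+\mathcal A(1,\rho_*).\tag{5.2}$$
If v is a σ-skeleton, then for any $s_j$ and $x_j$ the function
$$e^{-jM}v(s_j+m_js,\ x_j+\sqrt{m_j}\,y)$$
is a $\psi_j$-skeleton. This rescaling divides actions by $m_j$.

For the first inequality, let v start from 1 and reach $e^{nM}$, with a control that we may take nonnegative. Let $s_j$ be the first time that $\sup_yv=e^{jM}$. This supremum is continuous in time by (2.1). The rescaled piece between $s_j$ and $s_{j+1}$ starts with values in [0,1] and ends with supremum $e^M$.

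If the action of this piece is at least N/2, it exceeds $F_j$. Otherwise Lemma 6 applies with ε=0, so the $\varphi_j$-skeleton with the same data and control exceeds $e^{M-1}$ somewhere. By comparison with flat initial data, the action is again at least $F_j$. Summing over j gives the first inequality.

For the second, use $\rho_*$ and then the rescaled controls $\rho_j$ in turn. Suppose stage j starts from a profile at least
$$e^{jM}b\big((\cdot-x_j)/\sqrt{m_j}\big).\tag{5.3}$$
This holds for $j=j_0$, with $x_{j_0}=0$. By comparison and Lemma 6, the stage ends with a profile at least $e^{(j+1)M}$ within distance $3\sqrt{m_j}$ of $x_{j+1}:=x_j+\sqrt{m_j}\,y_j$. Since $2\sqrt{m_{j+1}}\le3\sqrt{m_j}$, this profile dominates (5.3) with j+1 in place of j. Summing the actions and using (5.1) proves (5.2).

By (3.1) and (5.2), J(z)→∞. Moreover, whenever n=z/M+O(1),
$$1-o(1)\le\frac{J(z)}{(2S_n/3)^{3/2}}\le(1+\delta)^{3/2}+o(1).\tag{5.4}$$
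Since δ can be made arbitrarily small, J(z+1)∼J(z).

### Step 2: rescaling the stochastic equation

Let k be large. At level $e^{jM}$, divide the solution by $e^{jM}$, measure time in units of $m_j/k^2$, and measure space in units of $\sqrt{m_j}/k$. By white-noise scaling, the new equation has noise coefficient $\varepsilon_j\psi_j$, where
$$\varepsilon_j^2=\omega_j^2\sqrt{m_j}/k=\frac1{km_j}\le\frac1k.$$
A rescaled duration s corresponds to the real duration $\Delta=m_js/k^2$, and $s/\varepsilon_j^2=k^3\Delta$.

### Step 3: the upper bound

Let n be the largest integer with $e^{nM}\le e^z-1$. Put
$$k=\big(2(1-\delta)S_n/(3t)\big)^{1/2},\qquad D=[-k^3,k^3+1].$$
Let $\tau_j$ be the first time that $\max_D|u^D|\ge e^{jM}$.

Off D, the function $u^D$ solves the heat equation. It grows at most linearly on bounded time intervals, by the moment bounds and Borel–Cantelli. The maximum principle therefore gives $|u^D(\tau_j,\cdot)|\le e^{jM}$ on all of ℝ when $\tau_j<\infty$.

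Restart at $\tau_j$ and rescale as in Step 2. For large k, the rescaled D is covered by at most $3k^4\le e^{km_j}$ unit intervals. Summing Lemma 8(a) over them gives, for $j\ge j_0$,
$$Ee^{-k^3\tau_{j+1}/2}\le e^{-km_j(F_j-2)}\,Ee^{-k^3\tau_j/2}.$$
By iteration, (5.1) and Markov's inequality,
$$P\{\tau_n\le t\}\le\exp\{k^3t/2-(1-\delta)kS_n\}=e^{-k^3t}.$$
Lemma 5 now gives
$$P\Big\{\max_{[0,t]\times[0,1]}u\ge e^z\Big\}\le e^{-k^3t}+e^{-ck^{9/2}}\le2\exp\Big\{-\frac{(2(1-\delta)S_n/3)^{3/2}}{\sqrt t}\Big\}.\tag{5.5}$$

### Step 4: the lower bound

Now let n=⌈z/M⌉. With sums over $j_0\le j<n$, put
$$\mathcal T=1+\sum m_jT_j,\qquad\mathcal E=\tfrac12\|\rho_*\|^2+1+\sum m_j\big(\tfrac12\|\rho_j\|^2+1\big),\qquad k=\sqrt{\mathcal T/t}.$$
Since $T_j\ge1$, we have k→∞. Set $t_{j_0}=k^{-2}$ and $t_{j+1}=t_j+m_jT_j/k^2$, so that $t_n=t$. With the deterministic points $x_j$ of Step 1, let
$$A_j=\Big\{u(t_j,x)\ge e^{jM}b\big((kx-x_j)/\sqrt{m_j}\big)\text{ for all }x\Big\}.$$

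The proof of Lemma 8(b) also applies with φ=ψ=σ, g=1, the fixed control $\rho_*$, ε²=1/k and a larger fixed N. For large k it gives
$$P(A_{j_0})\ge\exp\{-k(\tfrac12\|\rho_*\|^2+1)\}.$$
The Markov property, stochastic comparison and Lemma 8(b) give
$$P(A_{j+1}\mid A_j)\ge\exp\{-km_j(\tfrac12\|\rho_j\|^2+1)\}.$$
By spatial stationarity, $P\{u(t,0)\ge e^z\}\ge P(A_n)\ge e^{-k\mathcal E}$. The AM–GM inequality and (5.1) yield
$$k\mathcal E=\frac{\sqrt{\mathcal E^2\mathcal T}}{\sqrt t}\le\frac1{\sqrt t}\Big(\frac{2\mathcal E+\mathcal T}3\Big)^{3/2}\le\frac{\big(2(1+\delta)S_n/3+O(1)\big)^{3/2}}{\sqrt t}.\tag{5.6}$$

All these estimates are uniform for t in compact subsets of (0,∞). Combine (5.4)–(5.6), let z→∞, and then let M→∞. This proves Theorem 3. ∎

## 6. Proof of Theorem 1 and Corollary 2

For a>0, let $z_n(a)$ be the least positive integer z with J(z)≥an. By Theorem 3, $J(z_n(a)+i)\sim an$ for each fixed i. We first prove two almost-sure statements, with all parameters positive and rational.

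**(i)** *The number of integers $i\in[0,e^n]$ with $\max_{[0,t_1]\times[i,i+1]}u\ge e^{z_n(a)}$ is at most $\exp\{n(1-a/\sqrt{t_1}+o(1))\}$.*

By Theorem 3 and stationarity, the mean of this number satisfies such a bound. Markov's inequality and Borel–Cantelli give (i).

**(ii)** *Let $t_0<t_1$ and $a/\sqrt{t_0}<\theta<1$. For all large n and all $t\in[t_0,t_1]$, every cell $[le^{\theta n},(l+1)e^{\theta n})\subset[0,e^n]$, l∈ℤ, contains a point x with $u(t,x)\ge e^{z_n(a)}$.*

Take an $e^{-n}$-net of $[t_0,t_1]$ with $O(e^n)$ points. Put
$$D_i=[3ni-n,\,3ni+n+1],\qquad Y_i(s)=u^{D_i}(s,3ni).$$
For n≥2 the intervals $D_i$ are disjoint, so the processes $Y_i$ are independent. By Theorem 3 and Lemma 5, uniformly over net times s,
$$P\{Y_i(s)\ge e^{z_n(a)}+2\}\ge\exp\{-n(a/\sqrt{t_0}+o(1))\}.$$
Each cell contains at least $e^{\theta n}/(4n)$ of the points 3ni. For a given cell and net time, the probability that all these points fail is therefore at most $\exp(-e^{cn})$. This remains summable in n after a union bound over cells and net times.

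Also $\sum_ne^ne^{-cn^{3/2}}<\infty$. So, by Lemma 5, for all large n we have $|u(t,3ni)-Y_i(s)|\le2$ whenever $3ni\in[0,e^n]$, $s,t\le t_1$ and $|t-s|\le e^{-n}$. This proves (ii).

Work on the probability-one event where (i) and (ii) hold for all rational parameters. Let t and f be arbitrary, and let E be the set in Theorem 1. By monotonicity,
$$\alpha=\liminf_{n\to\infty}\frac{J(f(e^n))}{n\sqrt t}.$$

**Upper bound.** The case α=0 is trivial. Otherwise, let 0<α′<α. Choose rationals $t_1>t$ and a with $\alpha'\sqrt{t_1}<a<\alpha\sqrt t$. For large n we have $f(e^{n-1})\ge z_n(a)$. By (i), $E\cap[e^{n-1},e^n)$ is then covered by at most $e^{n(1-\alpha')}$ unit intervals. Hence $\operatorname{Dim}E\le(1-\alpha')_+$, and E is bounded if α′>1. Let α′↑α.

**Lower bound.** Suppose α<1, and take a rational θ∈(α,1). Choose rationals $t_0<t<t_1$ and a with $\alpha\sqrt t<a<\theta\sqrt{t_0}$. For infinitely many n we have $f(e^n)\le z_n(a)$. For large such n, statement (ii) shows that E meets every cell contained in $[e^{n-1},e^n)$. There are at least $\frac12e^{(1-\theta)n}$ of these cells.

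An interval of length $r\in[1,e^n]$ meets at most $2+re^{-\theta n}\le3r^{1-\theta}$ cells, and longer intervals are never needed in a cover. Thus $\nu^n_\beta(E)\ge1/6$ for all β∈(0,1−θ] and infinitely many n. So Dim E≥1−θ. Let θ↓α.

**The maximum.** Let $a<\sqrt t<a'$ be positive rationals. By (i) and (ii), for all large n,
$$z_n(a)\le\log\max_{[0,e^n]}u(t,\cdot)\le z_n(a').$$
Apply J, use monotonicity in R, and let a and a′ tend to $\sqrt t$. This proves Theorem 1. ∎

For Corollary 2, take ω≡1. Then $S_n\asymp n$, so (5.4) gives 0<κ<∞. For $f(x)=\gamma t^{1/3}(\log x)^{2/3}$ we have $\alpha=\kappa\gamma^{3/2}$, which gives the dimension. The set $\mathcal P_t(\gamma)$ is unbounded when α<1 and bounded when α>1, which gives the lim sup. ∎

## 7. Proof of Theorem 4

Use the notation of Section 5, and put $\lambda_j=\varphi_j(1)\in[\ell,L]$. The function $\sigma_0(v)/v$ is slowly varying, so $\varphi_j(v)-\lambda_jv_+\to0$ pointwise. Both terms are L-Lipschitz and vanish at 0. Hence, for every η>0, each is η-close to the other for large j.

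Let $F_{\rm lin}$ denote $F_\varphi$ for $\varphi(v)=v_+$. Apply Lemma 6 with ε=0 to nearly optimal controls, whose actions are O(M). With (3.2), this gives, for large j,
$$\lambda_j^{-4/3}F_{\rm lin}(M-2)\le F_j\le\lambda_j^{-4/3}F_{\rm lin}(M).$$
Theorem 3 for the linear equation, together with (1.2) and (3.1), gives $F_{\rm lin}(H)\sim\frac32c_0^{2/3}H$ as H→∞.

Next, $m_j\lambda_j^{-4/3}=\Lambda(jM)^{-4/3}$. By slow variation, Λ(jM+h)/Λ(jM)→1 uniformly for h∈[0,M]. Therefore all limit points, as n→∞, of
$$S_n\Big/\Big(\tfrac32c_0^{2/3}\int_0^{nM}\Lambda(h)^{-4/3}\,dh\Big)$$
lie in an interval that shrinks to {1} as M→∞. Combining this with (5.4) and letting M→∞ proves Theorem 4. ∎
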